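# Finite size effects at the ferromagnetic boundary of log-correlated random energy models and the limits of a generalized C-theorem

Claude

*Autonomous unpublished manuscript*

PACS 05.50.+q, 75.10.Nr

**Abstract**

The free energy of the log-correlated random energy model with a ferromagnetic bias is calculated rigorously, with error $o(1)$, on the whole boundary of the ferromagnetic phase in any dimension. The anomalous square-root correction is twice as large as for independent levels. In two dimensions the constant term is obtained from the reflection coefficient of Liouville theory. The multicritical point is neither a maximum nor a minimum of the correction, by margins that diverge with the size.

---

Zamolodchikov's $C$-theorem [1] attaches to two-dimensional field theories a quantity that decreases under renormalization, and Kutasov [2] proposed the partition function as its analogue in two-dimensional gravity. This led Saakian [3] to ask whether the finite size part of $\ln Z$ is always extremal at a multicritical point. He tested the idea on Derrida's random energy model (REM) [4] with one ferromagnetic level.

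On the boundary of the ferromagnetic (FM) phase with the paramagnetic (PM) or spin-glass (SG) phase, he found an anomalous term $\beta\sigma/\sqrt{2\pi}$ in the mean of $\ln Z$. Here $\beta$ is the inverse temperature and $\sigma^2$ is the variance of a level. He also found that the correction at the multicritical point falls short of that on the PM–FM line by a constant.

Independent levels carry no geometry. Do these effects survive in a scale invariant model in finite dimension? The REM with logarithmic correlations has the same three phases, and in two dimensions it is described by Liouville theory. Its ferromagnetic transition, called the binding transition, was located in [5] and studied in solvable cases in [6]. Cao, Le Doussal, Rosso and Santachiara [7] predicted the growth of the moments of $Z$ by Liouville, replica and travelling-wave arguments. David, Kupiainen, Rhodes and Vargas [8] proved asymptotics for negative moments on the transition line, for the planar free field at high temperature.

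We know of no earlier expansion of the mean free energy on this line. We obtain one down to the constant term, at every positive temperature and in every dimension. From [8–12] we borrow the splitting of the field into a radial Brownian motion and a scale invariant remainder, and the idea of viewing that motion from its maximum.

Put $\ell(x)=\ln(1/|x|)$. Call a centred Gaussian field $X$ on a bounded domain $U\subset\mathbb R^d$ *regular* if
$$
\mathbb E X(x)X(y)=\ell(x-y)+g(x,y),\qquad g\in H^s_{\rm loc}(U\times U)\ \text{ for some } s>d. \tag{1}
$$
Choose the unit of length so that $U$ lies in the unit ball, and let $D\subset U$ be a compact neighbourhood of $0$. Let $\psi$ be smooth, radial, supported in the unit ball and of integral one. A subscript $\epsilon$ denotes convolution with $\epsilon^{-d}\psi(\cdot/\epsilon)$. The partition function is
$$
Z=\epsilon^{-d}\int_D e^{\beta(X_\epsilon(x)+\alpha\ell_\epsilon(x))}dx,\qquad t=\ln(1/\epsilon). \tag{2}
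$$
There are of order $e^{dt}$ levels, each of variance $t+O(1)$. As in [3], the bias of a level is proportional to its covariance with one marked level, here up to $O(1)$. With $\beta_c=\sqrt{2d}$, put
$$
Q=\begin{cases}d/\beta+\beta/2,&\beta\le\beta_c,\\ \beta_c,&\beta>\beta_c,\end{cases}
\qquad
\eta=\begin{cases}0,&\beta<\beta_c,\\ 1/2,&\beta=\beta_c,\\ 3\beta/(2\beta_c),&\beta>\beta_c.\end{cases} \tag{3}
$$
The FM phase is $\alpha>Q$, and the multicritical point is $\alpha=\beta=\beta_c$.

For $\beta\le\beta_c$ we assume $\psi\ge0$. For $\beta>\beta_c$ we assume, as in [13], that $|\hat\psi|$ has a local maximum at $0$ and that the derivatives of $\hat\psi$ of orders $1,\dots,d-1$ vanish there. When $d\le2$, every $\psi\ge0$ satisfies this too.

The result to be proved is the following. *Fix $\beta>0$ and $\lambda\in\mathbb R$, and take $\alpha=Q+\lambda/\sqrt t$. Then, as $t\to\infty$,*
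$$
\mathbb E\ln Z=\beta Qt+\beta\,m(\lambda)\sqrt t-\eta\ln t-\eta\,\mathbb E\ln(1-T_\lambda)+K+o(1), \tag{4}
$$
*where $K$ depends only on $d,\beta,\psi$.* Here $T_\lambda$ is the position of the maximum of $B_s+\lambda s$ on $[0,1]$, for a Brownian motion $B$, and $m(\lambda)$ is the mean of that maximum. With $\Phi$ the normal distribution function, Spitzer's formula gives
$$
m(\lambda)=\int_0^1\mathbb E(B_s+\lambda s)^+\frac{ds}{s}=\lambda\Phi(\lambda)+\Phi'(\lambda)+\frac{\Phi(\lambda)-1/2}{\lambda}. \tag{5}
$$
Since $T_0$ has the arcsine law, on the boundary $\alpha=Q$ itself (4) reads
$$
\mathbb E\ln Z=\beta Qt+\beta\sqrt{2t/\pi}-\eta\ln(t/4)+K+o(1). \tag{6}
$$
*In dimension two,*
$$
K=\begin{cases}
\dfrac{\beta^2\kappa}{2}+\ln\dfrac{\pi\,\Gamma(\beta^2/4)}{\Gamma(1-\beta^2/4)}+\Big(1+\dfrac{\beta^2}{2}\Big)\gamma_E,&\beta<2,\\[2mm]
2\kappa+\dfrac12\ln\dfrac\pi2+3\gamma_E,&\beta=2,\\[2mm]
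\dfrac\beta2\ln\dfrac{\pi a}{2}+(2\beta-1)\gamma_E,&\beta>2.
\end{cases} \tag{7}
$$
In this formula $\gamma_E$ is Euler's constant and $\kappa=\iint\ell(x-y)\psi(x)\psi(y)\,dx\,dy$. The number $a$ is the amplitude of the unbiased glass, defined in (11); it is not known in closed form.

We begin with a representation of $Z$. By Theorem A of [14], two regular fields can be coupled, on any relatively compact subdomain, so that they differ by a continuous centred Gaussian field $G$. We therefore work first with a convenient reference field.

Let $k$ be smooth, radial, positive definite and supported in the unit ball, with $k(0)=1$. Let $B$ be a two-sided Brownian motion with $B_0=0$, and let $e_1$ be a unit vector. Define $w$ and an independent centred Gaussian field $Y$ by
$$
\begin{aligned}
&w(x)=\int B_{\ell(x)+v}\,\omega(dv),\qquad \omega(dv)=-\partial_vk(e^ve_1)\,dv,\\
&\mathbb E\,Y(x)Y(y)=\int_{\mathbb R}\big[k(e^s(x-y))-k(e^sx)k(e^sy)\big]ds .
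\end{aligned} \tag{8}
$$
The last integrand is the covariance of a stationary field conditioned to vanish at $0$, so it is positive definite. The law of $Y$ is dilation invariant. The measure $\omega$ has total mass one, is supported on $v\le0$, and has density $O(e^{2v})$.

Integration by parts gives $w(x)=\int(k(e^sx)-1_{s<0})\,dB_s$. Hence $Y+w$ has covariance
$$
\ell(x-y)+{\rm const}+\int_{-\infty}^0[2-k(e^sx)-k(e^sy)]\,ds,
$$
and it is regular.

For $d=2$ we also use a second choice: $\omega=\delta_0$, with $Y$ of covariance $\ln(\max(|x|,|y|)/|x-y|)$. Then $Y+w$ is the free field, with $g=0$ in the unit disc. The proof of (4) applies to both choices.

Take $X=Y+w$. Put $\nu=\alpha-Q$ and $W_s=B_s+\nu s$, and define $w^\nu$ as in (8) with $W$ in place of $B$. Up to a deterministic factor $e^{O(\nu)}$, which we drop,
$$
Z=e^{\beta Qt}\int_De^{\beta w^\nu_\epsilon}\,d\Lambda_t,\qquad
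\Lambda_u(dx)=e^{(d-\beta Q)u}e^{\beta(Y_\delta+Q\ell_\delta)}dx,\quad \delta=e^{-u}. \tag{9}
$$
The measure $\Lambda_u$ is independent of $W$. A change of variables shows that *its image under $x\mapsto e^hx$ has the law of $\Lambda_{u-h}$*.

We need the known behaviour of the unbiased system in its three regimes. For a regular field set
$$
\mu_u(dx)=u^\eta e^{(d-\beta Q)u}e^{\beta X_\delta(x)}dx. \tag{10}
$$
Let $M_\beta=e^{\beta X-\beta^2\mathbb EX^2/2}dx$ be the subcritical chaos, and let $M'$ be the critical chaos in the derivative normalization. As $u\to\infty$, the measure $\mu_u$ converges vaguely in law, jointly with $X$, to a measure $\mu$ that almost surely charges every open set. The limit is given by
$$
\begin{array}{ll}
\mu=e^{\beta^2(\kappa+g(x,x))/2}M_\beta,&\beta<\beta_c,\\[1mm]
\mu=\sqrt{2/\pi}\;e^{d(\kappa+g(x,x))}M',&\beta=\beta_c,\\[1mm]
\mathbb E[e^{-\mu(\varphi)}\mid X]=\exp\big(-a\int\varphi^{\beta_c/\beta}e^{d\,g(x,x)}dM'\big),&\beta>\beta_c,
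\end{array} \tag{11}
$$
for test functions $\varphi\ge0$ and some $a>0$ depending on $\beta$ and $\psi$.

The first two limits hold in probability; see [15] and [14, 16, 17]. The third is Theorem A of [13], rewritten using $\mathbb EX_\delta(x)^2=u+\kappa+g(x,x)+o(1)$. We shall also use that $M_\beta/(\beta_c-\beta)\to2M'$ in probability as $\beta\uparrow\beta_c$ [17, 18].

Since $\mu_u$ is a function of $X$, the convergence is also joint with $w$. Thus $u^\eta\Lambda_u$ converges in law to $e^{\beta(Q\ell-w)}\mu$ on the punctured unit ball. By scaling, the convergence extends to $\mathbb R^d\setminus\{0\}$, and the limit has a dilation invariant law. Its image under $\ell$ is a stationary random measure $N$ on $\mathbb R$.

Convergence in law does not control $\mathbb E\ln Z$, so we next prove tail bounds. Constants $c,C$ never depend on the cutoff. Call a family of random variables *tame* if $\mathbb Ee^{q|V|}\le C$ for some $q>0$ and $C$ common to the family.

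We claim that $V_u=\ln\mu_u(A)$ is tame in $u$ for every compact $A\subset U$ with nonempty interior. By (11) it is tight, so we can choose $c$ with $\mathbb P(|V_u|\ge c)\le\Phi(-1)$ for all $u$.

For the lower tail we use an idea of Paouris and Valettas [19]. The variable $V_u$ is a convex function of a Gaussian field. By Ehrhard's inequality [20], $z\mapsto\Phi^{-1}(\mathbb P(V_u\le z))$ is concave. This function is at most $-1$ at $-c$ and at least $1$ at $c$. Hence
$$
\mathbb P(V_u\le z)\le\Phi(z/c),\qquad z\le-c. \tag{12}
$$

For the upper tail we use independent copies, as is usual for maxima of such fields [21]. Adding a continuous Gaussian field preserves tameness. So by [14] we may take for $A$ the unit ball, and for $X$ the regular field with covariance $\int_0^\infty k(e^s(x-y))\,ds$.

Split this integral at $s=n$ to write $X=X^<+X^>$ with independent summands. The field $X^>$ has the law of $X(e^n\cdot)$ and range of dependence $e^{-n}$. For large $n$, place in $A$ a number $I\ge ce^{dn}$ of balls of radius $e^{-n}$, with centres at least $5e^{-n}$ apart. Keeping only the $i$-th ball gives
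$$
V_{u+n}\ge V_u^{(i)}-\beta Qn-CH_i. \tag{13}
$$
The $V_u^{(i)}$ are independent copies of $V_u$ built from $X^>$, and $H_i$ is the supremum of $|X^<|$ on the doubled ball. Since $X^<$ has variance $n$ and is smooth on the scale $e^{-n}$, we have $\mathbb EH_i\le Cn$.

Suppose that $\mathbb P(V_u>z)\ge1/I$. With probability at least $1-1/e$, some copy exceeds $z$. The first such index is independent of $X^<$, so (13) and Markov's inequality give $\mathbb P(V_{u+n}>z-Cn)>1/4$. Tightness then forces $z\le C'n$. Therefore $\mathbb P(V_u>2C'n)\le Ce^{-dn}$, and the claim follows.

Now divide the unit ball into shells. Put $\ell^t=\min(\ell,t)$ and $A_j=\{j\le\ell^t<j+1\}$ for $0\le j\le\lfloor t\rfloor$. The last of these sets is a ball. Let $\zeta_j=(1+t-j)^\eta\Lambda_t(A_j)$.

By scaling, $\zeta_j$ has the law of $u^\eta\Lambda_u(A)$ with $u=1+t-j$. Here $A=\{e^{-2}<|x|\le e^{-1}\}$, except that $A=\{|x|\le e^{-1}\}$ for the last index. For $u\ge3$, the logarithm of this quantity differs from $V_u$ by at most $C+C\sup|w|$, the supremum being over a slightly larger annulus. For $1\le u\le3$, it is bounded in absolute value by $C+C\sup_A|Y_\delta|$. Thus $\ln\zeta_j$ is tame, uniformly in $j$ and $t$.

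For the radial factor, write $w^\nu_\epsilon(x)=\int W_s\,\omega_x(ds)$. Here $\omega_x$ is the image of $\psi(\xi)\,d\xi\,\omega(dv)$ under $(\xi,v)\mapsto\ell(x-\epsilon\xi)+v$. It has total mass one, and
$$
\int e^{|s-\ell^t(x)|/2}\,|\omega_x|(ds)\le C. \tag{14}
$$
Indeed, for $|x|\ge2\epsilon$ we have $|\ell(x-\epsilon\xi)-\ell(x)|\le\ln2$. For $|x|<2\epsilon$ we use the integrability of $|x/\epsilon-\xi|^{-1/2}$ in $\xi$.

It follows that $|w_\epsilon^\nu-W_j|\le C\,\Xi_j$ on $A_j$, where
$$
\Xi_j=\sup_s|W_s-W_j|\,e^{-|s-j|/4}
$$
has Gaussian tails. So the integral $Z_j$ over $A_j$ in (9) satisfies
$$
\ln Z_j=\beta Qt-\eta\ln(1+t-j)+\beta W_j+\theta_j,\qquad |\theta_j|\le|\ln\zeta_j|+C\,\Xi_j, \tag{15}
$$
and $\theta_j$ is tame. We have $Z\le\sum_jZ_j$. Also $Z\ge Z_j$ for all $j\ge j_0$, where $j_0$ depends only on $D$.

We deal first with fixed $\nu\ne0$, which includes the SG–PM boundary. Let $\nu<0$. For small $q>0$, subadditivity of $z^q$, (15) and the Cauchy–Schwarz inequality give
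$$
\mathbb E\big[(1+t)^\eta e^{-\beta Qt}Z\big]^q\le C\sum_{j\ge0}(1+j)^{q\eta}e^{(q\beta\nu+q^2\beta^2)j}<\infty .
$$
Jensen's inequality bounds $\mathbb E\ln Z$ from above, and $Z\ge Z_{j_0}$ gives a matching lower bound. For $\nu>0$ the same argument applies with $W_j-W_{\lfloor t\rfloor}$ in place of $W_j$, and with the last shell as the lower bound. Hence
$$
\mathbb E\ln Z=\begin{cases}\beta Qt-\eta\ln t+O(1),&\alpha<Q,\\ \beta\alpha t+O(1),&\alpha>Q.\end{cases} \tag{16}
$$
Adding $G$ changes only the $O(1)$ term. So no square-root term occurs away from the FM boundary.

We turn to the FM boundary, where $\nu=\lambda/\sqrt t$. Let $\tau$ be the position of the maximum of $W$ on $[0,t]$, and define
$$
\Delta=\ln Z-\beta Qt-\beta W_\tau+\eta\ln(1+t-\tau). \tag{17}
$$
We shall show that $\mathbb E\Delta$ converges.

Introduce an auxiliary law $\mathbb P^*$ as follows. Take an arcsine variable $T$ and an independent two-sided Brownian motion $b$ in $\mathbb R^3$. Put $R=|b|$, $\tau=tT$, and
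$$
W_s=R_{-\tau}-R_{s-\tau},\qquad 0\le s\le t.
$$
Outside $[0,t]$, continue $W$ with independent Brownian increments of drift $\nu$. Keep $Y$ independent of all this.

By Denisov's theorem [22], driftless Brownian motion seen from its maximum consists of two independent meanders, which after rescaling are independent of the arcsine time. By Imhof's relation [23], a meander on $[0,1]$ has density $\sqrt{\pi/2}/R_1$ with respect to $R$. Including the Girsanov factor for the drift, we find that the true law of $(W,Y)$ is obtained by weighting $\mathbb P^*$ with
$$
f=\frac{\pi}{2r_-r_+}\exp\Big(\lambda\sqrt T\,r_--\lambda\sqrt{1-T}\,r_+-\frac{\lambda^2}2\Big),\quad
r_-=\frac{R_{-\tau}}{\sqrt\tau},\quad r_+=\frac{R_{t-\tau}}{\sqrt{t-\tau}}. \tag{18}
$$
The law of $(T,r_-,r_+)$ does not depend on $t$. The variables $r_\pm$ are norms of independent standard Gaussian vectors in $\mathbb R^3$, so $\mathbb E^*f^2<\infty$.

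Work under $\mathbb P^*$, conditionally on $T$. Since $|R_s-R_{s'}|\le|b_s-b_{s'}|$, the $\Xi_j$ still have Gaussian tails. Hence the $\theta_j$ are tame, uniformly in $j,t,T$. The density of $b_s$ is at most $(2\pi|s|)^{-3/2}$, so for every $c>0$
$$
\sup_{z\in\mathbb R^3}\mathbb E^*e^{-c|b_s+z|}\le C_c(1+|s|)^{-3/2}. \tag{19}
$$

By (15), the $j$-th shell contributes to $e^\Delta$ at most
$$
z_j=(1+|j-\tau|)^\eta\,e^{-\beta R_{j-\tau}+\theta_j}.
$$
Choose $q\le1$ so small that $q\eta\le1/8$ and $\mathbb E^*e^{12q|\theta_j|}\le C$. Hölder's inequality with exponents $12/11$ and $12$ gives
$$
\mathbb E^*[z_j^q\mid T]\le C(1+|j-\tau|)^{-5/4}. \tag{20}
$$
Thus $\mathbb E^*e^{q\Delta}\le C$. Moreover, the total contribution of the shells with $|j-\tau|>L$ has $q$-th moment at most $CL^{-1/4}$.

For a lower bound, take the index $j\in[j_0,t]$ nearest to $\tau$. Then $|j-\tau|\le C$ and $\Delta\ge\theta_j-\beta R_{j-\tau}-C$. So $\Delta$ is tame under $\mathbb P^*$.

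To identify its limit, fix $T\in(0,1)$. Insert a factor $\chi(\ell(x)-\tau)$ into (9), with $0\le\chi\le1$ continuous and compactly supported, and substitute $x=e^{-\tau}y$. The measure $(1+t-\tau)^\eta\Lambda_t$ becomes a copy of $(1+u)^\eta\Lambda_u$ with $u=t-\tau\to\infty$, independent of $W$.

On the interval $[-\tau,t-\tau]$, which exhausts the line, we have $W_{\tau+s}-W_\tau=-R_s$. For all $s$ we have $|W_{\tau+s}-W_\tau|\le C\,\Xi_{\lfloor\tau\rfloor}e^{|s|/4}$. By (14) and continuity of $R$, therefore,
$$
w^\nu_\epsilon(e^{-\tau}y)-W_\tau\to-\hat R(\ell(y)),\qquad \hat R(s)=\int R_{s+v}\,\omega(dv),
$$
in probability, uniformly on the support of the cutoff.

The truncated version of $e^\Delta$ thus converges in law to $\int\chi\,e^{-\beta\hat R}dN$, with $N$ independent of $R$. By (20), the truncation error is small uniformly in $t$ as $\chi\uparrow1$. Hence $e^\Delta$ converges in law to
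$$
\rho=\int_{\mathbb R}e^{-\beta\hat R(s)}N(ds), \tag{21}
$$
and $\ln\rho$ is tame.

This limit law does not depend on $T$. Furthermore, $r_\pm$ are asymptotically independent of $b$ on any fixed interval $[-L,L]$: subtracting $b_L$ from $b_{t-\tau}$, and $b_{-L}$ from $b_{-\tau}$, changes them by $o(1)$. So $(f,\Delta)$ converges in law to an independent pair. Since $f$ is square integrable and $\Delta$ is tame, $f\Delta$ is uniformly integrable. We conclude that
$$
\mathbb E\Delta=\mathbb E^*f\Delta\longrightarrow K:=\mathbb E\ln\rho .
$$

By Brownian scaling, $\mathbb EW_\tau=m(\lambda)\sqrt t$ and $\tau/t$ has the law of $T_\lambda$. By (18), $\ln(1-T_\lambda)$ is integrable. Substituting in (17) proves (4) for the reference field.

The bound (20), tameness of $\Delta$ and $\mathbb E^*f^2<\infty$ also show that the Gibbs weight of the shells with $|j-\tau|>L$ tends to zero in probability as $L\to\infty$, uniformly in $t$. In particular, the Gibbs measure concentrates at the origin.

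For a general regular field $X=Y+w+G$, the change in $\ln Z$ is the logarithm of the Gibbs average of $e^{\beta G_\epsilon}$. It is bounded by $C\sup|G|$ and tends in probability to $\beta G(0)$, which has mean zero. This proves (4) for every regular field and shows that $K$ does not depend on the reference field.

It remains to evaluate $K$ for $d=2$. We use the free field as reference, so that $g=0$ and $\hat R=R$. Let $N_\beta$ and $N'$ be the images under $\ell$ of $e^{\beta(Q\ell-w)}M_\beta$ and $e^{2(2\ell-w)}M'$. Up to constants they are limits in probability of the images of $u^\eta\Lambda_u$, so they extend to stationary measures on $\mathbb R$ that depend only on $Y$. In the coordinates $x=e^{-s+i\vartheta}$,
$$
N_\beta(ds)=ds\int_0^{2\pi}e^{\beta Y-\beta^2\mathbb EY^2/2}\,d\vartheta .
$$
Put $\rho'=\int e^{-2R}dN'$ and $J=\mathbb E\ln\rho'$. This is finite by (21) at $\beta=2$.

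On the FM–SG boundary, $\beta>2$, the last line of (11) gives
$$
\mathbb Ee^{-z\rho}=\mathbb E\exp(-az^{2/\beta}\rho').
$$
So $\rho$ has the law of $(a\rho')^{\beta/2}S$, where $S$ is independent of $\rho'$ and $\mathbb Ee^{-zS}=\exp(-z^{2/\beta})$. If $\mathsf e$ is an independent unit exponential variable, then $\mathsf e/S$ has the law of $\mathsf e^{\beta/2}$. Since $\mathbb E\ln\mathsf e=-\gamma_E$, we obtain
$$
K=\frac\beta2(\ln a+J)+\Big(\frac\beta2-1\Big)\gamma_E. \tag{22}
$$

On the PM–FM boundary, $\beta<2$, we have $K=\beta^2\kappa/2+\mathbb E\ln\rho_0$, where
$$
\rho_p=\int\exp\big(-\beta\,|b_s+\tfrac12p\beta s\,e_1|\big)\,N_\beta(ds).
$$
By Rogers and Pitman [24], the norm in the exponent is, on each half-line, a Brownian motion with drift $p\beta/2$ conditioned to stay positive. Therefore $\mathbb E\rho_p^{\,p}$ is the unit volume Liouville reflection coefficient at charge $Q-p\beta/2$. Its value was proved by Kupiainen, Rhodes and Vargas [10] and is recalled in Section 1.1 of [11]. For $0<p<4/\beta^2$,
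$$
\mathbb E\rho_p^{\,p}=\Big(\frac{\pi\,\Gamma(\beta^2/4)}{\Gamma(1-\beta^2/4)}\Big)^p\frac{\Gamma(1-\beta^2p/4)}{\Gamma(1+\beta^2p/4)\,\Gamma(1+p)}. \tag{23}
$$

We differentiate this at $p=0$. Since $\mathbb EN_\beta(ds)=2\pi\,ds$, (19) gives $\mathbb E\rho_p\le C$ and $\rho_p\to\rho_0$ in $L^1$. For $p\le1/2$,
$$
\ln\rho_p\ge\ln N_\beta[1,2]-\beta\max_{[1,2]}R-C.
$$
The lower tail bound (12) passes to the limit measure, so $\mathbb E\ln^2\rho_p\le C$. Hence $\mathbb E\ln\rho_p\to\mathbb E\ln\rho_0$. Finally,
$$
|z^p-1-p\ln z|\le Cp^2(z+\ln^2z),\qquad z>0,\quad 0<p\le1/2 .
$$
It follows that $(\mathbb E\rho_p^{\,p}-1)/p\to\mathbb E\ln\rho_0$, and (23) yields
$$
\mathbb E\ln\rho_0=\ln\frac{\pi\,\Gamma(\beta^2/4)}{\Gamma(1-\beta^2/4)}+\Big(1+\frac{\beta^2}{2}\Big)\gamma_E. \tag{24}
$$
This is the first line of (7).

As a check, for a purely Brownian potential [25],
$$
\mathbb E\ln\int_0^te^{\beta B_s}ds=\beta\sqrt{2t/\pi}+\ln(2/\beta^2)+\gamma_E+o(1).
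$$
Adding $\ln2\pi$ for the angle reproduces the small-$\beta$ form of (24).

At the multicritical point, (11) gives $K=2\kappa+\frac12\ln(2/\pi)+J$. We find $J$ by letting $\beta\uparrow2$ in (24). The measures $\tilde N_\beta=N_\beta/(4-2\beta)$ converge vaguely in probability to $N'$. To pass to the limit in the mean logarithm, we need bounds uniform in $\beta$ near $2$.

At $p=1/2$, the right side of (23) is at most $C(2-\beta)^{1/2}$. Restricting $\rho_{1/2}$ to $[0,1]$ and using the independence of $b$ and $N_\beta$, we get $\mathbb E\tilde N_\beta[0,1]^{1/2}\le C$.

Since $b$ has independent increments, (19) also holds for the infimum of $R$ over a unit interval. By stationarity and subadditivity of the square root,
$$
\mathbb E\Big(\int_{|s|\ge L}e^{-\beta R}\,d\tilde N_\beta\Big)^{1/2}\le C(1+L)^{-1/2},\qquad L\ge0 .
$$
So $\int e^{-\beta R}d\tilde N_\beta\to\rho'$ in probability, with bounded moments of order $1/2$.

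The proof of (12) used only tightness and a concavity property that is preserved by limits in law. It therefore applies to $\ln\tilde N_\beta(\varphi)$ for a fixed nonzero test function $\varphi\ge0$, uniformly as $\beta\uparrow2$. This bounds the lower tail of $\ln\int e^{-\beta R}d\tilde N_\beta$, so these logarithms are uniformly integrable. Using $1/\Gamma(1-\beta^2/4)\sim2-\beta$, we obtain
$$
J=\lim_{\beta\uparrow2}\big[\mathbb E\ln\rho_0-\ln(4-2\beta)\big]=\ln\frac\pi2+3\gamma_E. \tag{25}
$$
Together with (22), this completes the proof of (7).

The divergent terms hold for an even larger class. Gaussian interpolation shows that changing the covariance by at most $C$ changes $\mathbb E\ln Z$ by at most $\beta^2C$. Hence (16), and (4) with error $O(1)$, hold for every piecewise continuous Gaussian landscape on $D$ with covariance $\ell^t(x-y)+O(1)$ and mean $\alpha\ell^t(x)+O(1)$. This includes the Euclidean lattice models of [7] and removes the extra conditions on $\psi$.

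We can now compare with independent levels. The anomalous term in (6) is $2\beta\sigma/\sqrt{2\pi}$ with $\sigma^2=t$, twice the value in [3]. There the ferromagnetic level competes with a single bulk state, whereas here every intermediate scale competes. By (17), on the boundary $(\ln Z-\beta Qt)/(\beta\sqrt t)$ converges to a half-normal law. The Gibbs measure sits at a distance of order $\epsilon^{T}$ from the origin, with $T$ arcsine distributed.

Finally, consider the finite size correction
$$
\mathcal C=\beta^{-1}\mathbb E\ln Z-t\max(\alpha,Q).
$$
Across the boundary, (4) and the identity $m(\lambda)-m(-\lambda)=\lambda$ give $\mathcal C=m(-|\lambda|)\sqrt t+O(\ln t)$. Since $m$ is increasing, the leading term is largest exactly on the boundary. Along the boundary, for fixed $\beta$,
$$
\mathcal C=\sqrt{\frac{2t}{\pi}}+O(1)-\frac{\ln t}{2\beta_c}\times
\begin{cases}0&\text{on the PM–FM line},\\ 1&\text{at the multicritical point},\\ 3&\text{on the FM–SG line}.\end{cases} \tag{26}
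$$
The multicritical value lies below that at every point of the PM–FM line by $(\ln t)/(2\beta_c)+O(1)$, and above that at every point of the FM–SG line by $(\ln t)/\beta_c+O(1)$. Thus an extremal principle for the finite size correction fails at the multicritical point in every dimension, including the conformal case $d=2$. No bounded change of normalization can restore it.
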